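\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb E}

\title{The Maximum Permanent of a Stochastic Matrix\\ with Bounded Diagonal Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(1\leq k\leq n\) and \(n=qk+s\), with \(0\leq s<k\). Lavi proved that
a stochastic \(n\times n\) matrix \(A\) of rank at most \(k\) satisfies
\[
 \per A\leq
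 \left(\frac{q!}{q^q}\right)^{k-s}
 \left(\frac{(q+1)!}{(q+1)^{q+1}}\right)^s.
\]
We remove the rank hypothesis. The same bound, with the same equality cases,
holds whenever \(\sum_i a_{i,\sigma(i)}\leq k\) for every permutation
\(\sigma\). In particular, it holds on the convex hull of the row-stochastic
matrices of rank at most \(k\), and for positive semidefinite rank at most
\(k\). The main step is a proof of Samorodnitsky's conjectured extension of
the Br\'egman--Minc inequality:
\[
 \per\bigl(\Gamma(1+1/a_{ij})^{-a_{ij}}\bigr)\leq1
\]
for every stochastic matrix \((a_{ij})\).
\end{abstract}

\section{Introduction and main theorem}

The permanent and the \textbf{maximal diagonal sum} of a real \(n\times n\)
matrix \(A=(a_{ij})\) are
\[
 \per A=\sum_{\sigma\in S_n}\prod_{i=1}^n a_{i,\sigma(i)},
 \qquad
 \tau(A)=\max_{\sigma\in S_n}\sum_{i=1}^n a_{i,\sigma(i)}.
 \tag{1.1}
\]
We call \(A\) \textbf{row stochastic} if its rows are probability vectors,
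and \textbf{stochastic} if \(A\) or its transpose is row stochastic. A
stochastic matrix has \(1\leq\tau(A)\leq n\), because its diagonal sums
average to one. Logarithms are natural.

Let \(J_t\) be the \(t\times t\) matrix with all entries \(1/t\). For a
partition \(\rho=(t_1,\ldots,t_m)\) of \(n\), let
\(J_\rho=J_{t_1}\oplus\cdots\oplus J_{t_m}\); note that
\(\tau(J_\rho)=m\). For a real number \(k\in[1,n]\), put
\[
 q=\left\lfloor\frac nk\right\rfloor,\qquad s=n-qk,\qquad
 C_{n,k}=\left(\frac{q!}{q^q}\right)^{k-s}
 \left(\frac{(q+1)!}{(q+1)^{q+1}}\right)^s.
 \tag{1.2}
\]
When \(k\) is an integer, \(C_{n,k}=\per J_{\rho_{n,k}}\), where
\(\rho_{n,k}\) has \(k-s\) parts \(q\) and \(s\) parts \(q+1\).

Lavi \cite{lavi-per} recently proved his conjecture \cite{lavi2018} that
\(C_{n,k}\) is the largest permanent of a stochastic matrix of rank at most
\(k\). By an inequality of Fan and Hoffman \cite{fanhoffman}, every
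stochastic matrix satisfies \(\tau(A)\leq\rank A\). We show that this one
consequence of low rank implies the whole theorem, for all \(n\) and \(k\).

\begin{theorem}
Let \(k\in[1,n]\) be real, and let \(A\) be a stochastic \(n\times n\)
matrix with \(\tau(A)\leq k\). Then
\[
 \boxed{\per A\leq C_{n,k}.}                                \tag{1.3}
\]
There is equality if and only if \(k\) is an integer and
\(A=PJ_{\rho_{n,k}}Q\) for permutation matrices \(P,Q\).
\end{theorem}

We deduce Theorem 1.1 from inequalities that hold for every stochastic
matrix. Put \(\phi(0)=0\) and
\[
 \phi(x)=\Gamma(1+1/x)^{-x}\qquad(x>0).                     \tag{1.4}
\]
For an integer \(q\geq1\), put
\[
 \alpha_q=q\log\frac q{q+1},\qquad
 \beta_q=\log\frac{q!}{q^q}-q\alpha_q,\qquad
 \phi_q(x)=xe^{-\alpha_q-\beta_qx}.                         \tag{1.5}
\]
These constants are chosen so that
\[
 \alpha_qt+\beta_q=\log\frac{t!}{t^t},
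 \quad\text{equivalently}\quad
 \phi_q(1/t)=\phi(1/t),\qquad\text{for }t\in\{q,q+1\}.      \tag{1.6}
\]
Both functions are applied to vectors and matrices entrywise.

\begin{theorem}
Let \(A\) be a stochastic \(n\times n\) matrix.

\par\smallskip
\noindent\textup{1.}\enspace We have
\[
 \boxed{\per\phi(A)\leq1,}                                  \tag{1.7}
\]
with equality if and only if \(A=PJ_\rho Q\) for a partition \(\rho\) of
\(n\) and permutation matrices \(P,Q\).

\par\smallskip
\noindent\textup{2.}\enspace For every integer \(q\geq1\),
\[
 \boxed{\per\phi_q(A)\leq1,}                                \tag{1.8}
\]
with equality if and only if \(A=PJ_\rho Q\) and every part of \(\rho\) is
\(q\) or \(q+1\).
\end{theorem}

Part (1), including its equality statement, was conjectured by
Samorodnitsky in 2006 \cite[Section~1.2]{samorodnitsky}; we know of no
earlier proof. When each row is uniform on its support, it is Br\'egman's
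theorem \cite{bregman} on zero-one matrices. Part (2) does not follow from
part (1) by comparing entries, since \(\phi_q>\phi\) between \(1/(q+1)\)
and \(1/q\).

Unlike rank, \(\tau\) is convex and continuous. This gives several
extensions of the bounded-rank theorem. The \textbf{positive semidefinite
rank} of \(A\geq0\) is the least \(k\) for which \(a_{ij}=\tr(X_iY_j)\)
with Hermitian positive semidefinite \(k\times k\) matrices \(X_i,Y_j\).

\begin{corollary}
Let \(k\) be an integer with \(1\leq k\leq n\). On each of the following
classes of row-stochastic \(n\times n\) matrices, the permanent has maximum
\(C_{n,k}\), attained only at the matrices \(PJ_{\rho_{n,k}}Q\):
\begin{enumerate}
\item convex combinations of row-stochastic matrices of rank at most \(k\);
\item matrices of positive semidefinite rank at most \(k\);
\item matrices whose singular values have sum at most \(k\).
\end{enumerate}
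\end{corollary}

Signs and phases can be allowed, as can powers of the entries.

\begin{corollary}
Let \(0<p\leq2\), let \(k\) be an integer with \(1\leq k\leq n\), and let
\(A\) be a complex \(n\times n\) matrix of rank at most \(k\) with no zero
row. Then
\[
 \per\bigl(|a_{ij}|^p\bigr)
 \leq C_{n,k}\prod_{i=1}^n\sum_{j=1}^n|a_{ij}|^p.           \tag{1.9}
\]
There is equality if and only if \(A=DPJ_{\rho_{n,k}}QD'\), where \(P,Q\)
are permutation matrices, \(D\) is invertible diagonal, and \(D'\) is
unitary diagonal. For each \(p>2\), the inequality fails for some \(n,k\).
\end{corollary}

The bound also survives perturbation, at a cost that depends on \(n\) and
\(k\) only through \(q\).

\begin{corollary}
Let \(A,B\) be row-stochastic \(n\times n\) matrices with
\(\rank B\leq k\leq n\). Put \(q=\lfloor n/k\rfloor\) and
\(\delta=\sum_i\max_j|a_{ij}-b_{ij}|\). Then
\[
 \per A\leq e^{\beta_q\delta}\,C_{n,k}.                     \tag{1.10}
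\]
Moreover, every stochastic matrix satisfies \(\per A\leq2^{\tau(A)-n}\).
\end{corollary}

\begin{remark}
For nonintegral \(k\), we do not determine the exact maximum at a fixed
order \(n\). However, \(C_{n,k}^{1/n}\) is a continuous function of
\(k/n\), and it is attained at every rational ratio for a suitable order.
Thus (1.3) is the best continuous bound for \((\per A)^{1/n}\) in terms of
\(\tau(A)/n\).
\end{remark}

The closest earlier results are Lavi's. The proof in \cite{lavi-per} uses
Tverberg's theorem to find a row with all entries at most
\(1/\lceil n/k\rceil\). In \cite{lavi-packing}, he shows that the column
maxima of a row-stochastic matrix of rank at most \(k\) can be split into
\(k\) groups of sum at most one. That paper contains the case \(p=1\) of
(1.9) \cite[Theorem~5.2]{lavi-packing} and leaves the complex equality
cases unclassified. Neither structural statement holds under the hypothesis
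of Theorem 1.1. For example, if \(k\) is an integer that does not divide
\(n\), then
\[
 \frac{k-1}{n-1}I_n+\frac{n-k}{n-1}J_n
\]
is invertible and has maximal diagonal sum \(k\). All its row and column
maxima equal \(k/n>1/\lceil n/k\rceil\). Other extensions of Br\'egman's
theorem to nonnegative matrices are due to Soules \cite{soules} and to
Gurvits and Samorodnitsky \cite{gurvitssam}. The sharp bound by
\(\ell_p\) norms of rows, which is a different conjecture from
\cite{samorodnitsky}, was proved by Bristiel and Caputo
\cite{bristielcaputo}.

Section 2 derives Corollaries 1.3 and 1.4 from Theorem 1.1. In Section 3,
an entropy inequality of Anari and Rezaei \cite{anarirezaei}, which refines
Radhakrishnan's proof of Br\'egman's theorem \cite{radhakrishnan}, reduces
the problem to a single row. We write the resulting row functional as an
integral of a product, and weighted AM--GM under the integral sign gives
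(1.7). Section 4 passes from \(\phi\) to \(\phi_q\) and obtains the sharp
value. Section 5 treats equality.

\section{Rank conditions and diagonal sums}

\subsection{Two estimates for column maxima}

The following two estimates are known, and we include their short proofs.
The first is an instance of Lewis's change of density \cite{lewis}; for
\(p=1\) it contains the Fan--Hoffman inequality.

\begin{lemma}
Let \(0<p\leq2\), and let \(A\) be a complex \(n\times n\) matrix with no
zero row. Put \(b_{ij}=|a_{ij}|^p/\sum_l|a_{il}|^p\). Then
\(\tau(B)\leq\rank A\).
\end{lemma}

\begin{proof}
Let \(k=\rank A\), and write \(a_{ij}=u_i^*v_j\) with vectors \(v_j\) that
span \(\mathbb C^k\). Since they span, \(\sum_j\|Tv_j\|_2^p\) attains a
minimum over matrices \(T\) of determinant one. Replacing \(v_j\) by
\(Tv_j\) and \(u_i\) by \((T^*)^{-1}u_i\), we may assume that \(T=I\) is a
minimizer. Differentiation along \(e^{\varepsilon H}\), for all traceless
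Hermitian \(H\), gives
\[
 \sum_{j:v_j\ne0}\|v_j\|_2^{p-2}v_jv_j^*=cI,
 \qquad kc=\sum_j\|v_j\|_2^p.
\]
For \(u=u_i/\|u_i\|_2\), we have \(|u^*v_j|\leq\|v_j\|_2\). As \(p\leq2\),
\[
 c=\sum_{j:v_j\ne0}\|v_j\|_2^{p-2}|u^*v_j|^2\leq\sum_j|u^*v_j|^p.
\]
Therefore \(b_{ij}\leq\|v_j\|_2^p/c\) for all \(i,j\), and these upper
bounds sum over \(j\) to \(k\).
\end{proof}

The second is due to Lee, Wei and de Wolf \cite[Theorem~24]{lww}.

\begin{lemma}
If \(A\) is row stochastic and has positive semidefinite rank at most
\(k\), then \(\tau(A)\leq k\).
\end{lemma}

\begin{proof}
Write \(a_{ij}=\tr(X_iY_j)\). After compressing to the range of
\(\sum_jY_j\) and applying a congruence, we may assume that
\(\sum_jY_j\) is an identity matrix of order at most \(k\). The row sums
give \(\tr X_i=1\). Hence \(a_{ij}\leq\tr Y_j\), and
\(\sum_j\tr Y_j\leq k\).
\end{proof}

\subsection{The consequences of Theorem 1.1}

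\begin{proof}[Proof of Corollary 1.3]
The matrices \(PJ_{\rho_{n,k}}Q\) lie in all three classes, so it is enough
to check that \(\tau(A)\leq k\) on each. For the first class, use Lemma 2.1
with \(p=1\) and the convexity of \(\tau\). For the second, use Lemma 2.2.
For the third, note that \(\tr(AP)\) is at most the sum of the singular
values of \(A\) for every permutation matrix \(P\).
\end{proof}

\begin{proof}[Proof of Corollary 1.4]
Theorem 1.1, applied to the matrix \(B\) of Lemma 2.1, gives (1.9), with
equality if and only if \(B=PJ_{\rho_{n,k}}Q\). In that case \(A\) is a
permuted direct sum of \(k\) nonzero blocks, so each block has rank one.
Within a block, the moduli of the entries are constant along rows. The
block therefore has entries \(u_iv_j\) with \(u_i\ne0\) and \(|v_j|=1\),
which is the stated form. Conversely, that form gives
\(B=PJ_{\rho_{n,k}}Q\).

For \(p>2\), let \(U\) be the unitary Fourier matrix of order \(k\), and
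take
\[
 A=\begin{pmatrix}I&U\\U^*&I\end{pmatrix}.
\]
This matrix has order \(2k\) and rank \(k\). The left side of (1.9) is at
least one, and the right side is \(2^{-k}(1+k^{1-p/2})^{2k}\), which is
less than one for large \(k\).
\end{proof}

\begin{remark}
Doubly stochastic matrices satisfy \(\sum_{i,j}a_{ij}^2\leq\tau(A)\)
\cite{marcusree}, but the hypothesis of Theorem 1.1 cannot be weakened to
\(\sum_{i,j}a_{ij}^2\leq k\). If \(t=\sqrt{(n-2)/(n-1)}\), the matrix
\(tI_n+(1-t)J_n\) has sum of squares \(n-1\). Its permanent is at least
\(t^n\), which tends to \(e^{-1/2}>1/2=C_{n,n-1}\).
\end{remark}

\section{Entropy and the Gamma-function bound}

\subsection{Reduction to one row}

Let \(\eta(v)=v\log v\), with \(\eta(0)=0\). For a probability vector
\(\pi\) and \(0<u<1\), let \(S_u=\sum_j\pi_j\xi_j\), where the \(\xi_j\)
are independent Bernoulli variables of mean \(u\). Define
\[
 G(\pi)=\int_0^1\E\,\eta(S_u)\,\frac{du}u
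 =\sum_{j\in\supp\pi}\pi_j\int_0^1\E[\log S_u\mid\xi_j=1]\,du.
 \tag{3.1}
\]
The two expressions agree because
\[
 \E\,\eta(S_u)=u\sum_{j\in\supp\pi}\pi_j\,\E[\log S_u\mid\xi_j=1].
 \tag{3.2}
\]
For a nonnegative vector \(y\) with \(\supp\pi\subseteq\supp y\), put
\[
 F(\pi,y)=G(\pi)+\sum_{j\in\supp\pi}\pi_j\log\frac{y_j}{\pi_j}.
 \tag{3.3}
\]

Let \(Y\geq0\) have rows \(y_i\) and positive permanent. It defines a
probability measure on \(S_n\) and a doubly stochastic matrix of marginals:
\[
 \mu(\sigma)=\frac{\prod_iy_{i,\sigma(i)}}{\per Y},
 \qquad
 \pi_{ij}=\mu\{\sigma:\sigma(i)=j\}.
\]
Write \(\pi_i\) for the \(i\)-th row of marginals. For a linear order
\(\prec\) on the rows and \(\sigma\in\supp\mu\), put
\[
 \nu_\prec(\sigma)=\prod_{i=1}^n
 \frac{\pi_{i,\sigma(i)}}{\sum_{l\succeq i}\pi_{i,\sigma(l)}}.
 \tag{3.4}
\]
This is the probability of obtaining \(\sigma\) when the rows, taken in
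order, each choose an unused column with probability proportional to
\(\pi_{ij}\). The procedure stops if no such choice is available. In
particular, \(\sum_\sigma\nu_\prec(\sigma)\leq1\).

The next lemma is the entropy bound of Anari and Rezaei
\cite[Section~4]{anarirezaei}. We give the proof because we need its
equality case.

\begin{lemma}
With this notation,
\[
 \log\per Y\leq\sum_{i=1}^nF(\pi_i,y_i).                    \tag{3.5}
\]
If equality holds, then \(\nu_\prec=\mu\) on \(\supp\mu\) for every order
\(\prec\).
\end{lemma}

\begin{proof}
The inequality \(\log v\leq v-1\) gives \(\E_\mu\log(\nu_\prec/\mu)\leq0\),
with equality only if \(\nu_\prec=\mu\) on \(\supp\mu\). Written out, this
is
\[
 \log\per Y\leq
 \sum_{\pi_{ij}>0}\pi_{ij}\log\frac{y_{ij}}{\pi_{ij}}
 +\sum_i\E_\mu\log\sum_{l\succeq i}\pi_{i,\sigma(l)}.
\]
Average over a uniformly random order, obtained by giving the rows
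independent uniform labels in \([0,1]\) and listing them by decreasing
label. Fix \(\sigma\) and \(i\). If row \(i\) has label \(u\), the other
rows follow it independently with probability \(u\). Thus
\(\sum_{l\succeq i}\pi_{i,\sigma(l)}\) is distributed as the variable
\(S_u\) for \(\pi_i\), conditioned on \(\xi_{\sigma(i)}=1\). By (3.1), the
\(i\)-th term of the last sum averages to \(G(\pi_i)\).
\end{proof}

\subsection{Two integral formulas}

For \(0\leq v\leq1\),
\[
 \eta(v)=\int_0^\infty\bigl(e^{-zv}-1+v(1-e^{-z})\bigr)\frac{dz}{z^2}.
\]
Indeed, both sides are continuous, vanish at \(v=0\) and \(v=1\), and have
second derivative \(1/v\). The integrand is nonpositive by convexity of the
exponential, so Tonelli's theorem applies in (3.1). Independence of the
\(\xi_j\) gives
\[
 G(\pi)=\int_0^\infty\frac{dz}{z^2}\int_0^1\frac{du}u
 \left[\prod_j\bigl(1-u+ue^{-z\pi_j}\bigr)-1+u(1-e^{-z})\right].
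 \tag{3.6}
\]
When the product is replaced by a real power of one factor, the integral
can be evaluated.

\begin{lemma}
For real \(t>0\) and \(x>0\),
\[
 \int_0^\infty\frac{dz}{z^2}\int_0^1\frac{du}u
 \Bigl[(1-u+ue^{-zx})^t-1+utx(1-e^{-z})\Bigr]
 =x\log\Gamma(1+t)+tx\log x.
 \tag{3.7}
\]
\end{lemma}

\begin{proof}
The inner integral is \(tx(1-e^{-z})-L(zx)\), where
\[
 L(v)=\int_0^{1-e^{-v}}\frac{1-(1-y)^t}{y}\,dy,
 \qquad
 L'(v)=\frac{1-e^{-tv}}{e^v-1}.
\]
It is bounded, and it is \(O(z^2)\) at zero because \(L'(0)=t\).
Integration by parts and the substitution \(v=zx\) turn the left side of
(3.7) into
\[
 x\int_0^\infty\left(te^{-v}-\frac{1-e^{-tv}}{e^v-1}\right)\frac{dv}v
 +tx\int_0^\infty\frac{e^{-v/x}-e^{-v}}v\,dv.
\]
The first integral is \(\log\Gamma(1+t)\) by Malmst\'en's formula
\cite[Section~1.9]{erdelyi}. The second is Frullani's integral for
\(\log x\).
\end{proof}

\subsection{The Gamma-function bound}

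\begin{proposition}
Let \(\pi,a\) be probability vectors with \(\supp\pi\subseteq\supp a\).
Then
\[
 \boxed{F(\pi,\phi(a))\leq0.}                               \tag{3.8}
\]
If equality holds, then \(\pi=a\) and \(a\) is uniform on its support.
\end{proposition}

\begin{proof}
Let \(j\) range over \(\supp a\), and put \(t_j=1/a_j\) and
\(X_j=1-u+ue^{-z\pi_j}\). Weighted AM--GM gives
\[
 \prod_jX_j=\prod_j\bigl(X_j^{t_j}\bigr)^{a_j}
 \leq\sum_ja_jX_j^{t_j}.                                    \tag{3.9}
\]
Since \(\sum_ja_j=\sum_ja_jt_j\pi_j=1\), the bracket in (3.6) is at most
\[
 \sum_ja_j\Bigl[X_j^{t_j}-1+ut_j\pi_j(1-e^{-z})\Bigr].
\]
The terms with \(\pi_j=0\) vanish. Applying Lemma 3.2 to the others, we
obtain
\[
 G(\pi)\leq\sum_{j\in\supp\pi}
 \pi_j\bigl(a_j\log\Gamma(1+1/a_j)+\log\pi_j\bigr)
 =\sum_{j\in\supp\pi}\pi_j\log\frac{\pi_j}{\phi(a_j)}.
\]
This is (3.8).

If equality holds, continuity forces equality in (3.9) for all \(z>0\) and
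\(0<u<1\). Thus \(X_j^{t_j}\) does not depend on \(j\). As
\(z\to\infty\), it tends to \((1-u)^{t_j}\) if \(\pi_j>0\), and to one
otherwise. Hence all the \(\pi_j\) are positive and all the \(t_j\) are
equal. Then the \(X_j\) are equal, and so are the \(\pi_j\).
\end{proof}

\begin{proof}[Proof of (1.7)]
By transposition, we may take \(A\) row stochastic, and we may assume
\(\per\phi(A)>0\). Apply Lemma 3.1 to \(Y=\phi(A)\). By Proposition 3.3,
every term on the right of (3.5) is nonpositive.
\end{proof}

\section{Chord inequalities and the sharp value}

\subsection{A concave function and its chords}

The function \(\log\Gamma(1+t)/t\) increases strictly to infinity on
\((0,\infty)\), since \(\log\Gamma\) is strictly convex and
\(\Gamma(1)=1\). Hence \(\phi\) is continuous and strictly increasing on
\([0,\infty)\). For \(x>0\), put
\[
 \psi(x)=\log\frac x{\phi(x)}=\log x+x\log\Gamma(1+1/x).
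\]

\begin{lemma}
The function \(-\psi''\) is positive and decreasing on \((0,\infty)\).
Moreover, \(\beta_q>0\) for all \(q\geq1\), and \(\beta_q<q-1\) for
\(q\geq2\).
\end{lemma}

\begin{proof}
With \(t=1/x\), we have
\(\psi''(x)=-t^2+t^3(\log\Gamma)''(1+t)\). The standard formula
\((\log\Gamma)''(1+t)=\int_0^\infty ve^{-tv}(e^v-1)^{-1}dv\) yields
\[
 -\psi''(x)=\frac1x\int_0^\infty ue^{-u}m(xu)\,du,
 \qquad m(v)=\frac1v-\frac1{e^v-1}.
\]
Here \(m>0\) and \(m'(v)=-v^{-2}+(2\sinh(v/2))^{-2}<0\). This proves the
first assertion.

With \(\alpha_0=0\), the sequence \(\alpha_t\) is strictly decreasing and
\(\beta_q=\sum_{t=0}^{q-1}(\alpha_t-\alpha_q)\), so \(\beta_q>0\). We have
\(\beta_2=\log(81/32)<1\). For \(q\geq3\), use \(-q\alpha_q<q\) and
\(q!/q^q\leq2/9<1/e\).
\end{proof}

Fix \(q\geq1\). For the rest of this section, write
\[
 \beta=\beta_q,\quad x_0=\frac1{q+1},\quad x_1=\frac1q,\quad
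 I=(x_0,x_1),\quad h(x)=\psi(x)-\alpha_q-\beta x.
\]
Then
\[
 \phi_q(x)=\phi(x)e^{h(x)}\qquad(x>0).                      \tag{4.1}
\]
By (1.6), the line \(\alpha_q+\beta x\) is the chord of \(\psi\) over
\(I\). Thus \(h\) is strictly concave, vanishes at \(x_0\) and \(x_1\), is
positive on \(I\), and is negative elsewhere.

The positive coordinates of a probability vector cannot all lie in \(I\),
since their number would be strictly between \(q\) and \(q+1\). We show
that the coordinates outside \(I\) compensate for those inside it.

\subsection{The chords with \texorpdfstring{\(q\geq2\)}{q at least 2}}

In this subsection \(q\geq2\), so \(1/\beta>x_1\). For \(0<w<1/\beta\),
put
\[
 \lambda(w)=\frac w{1-\beta w},\qquad K(w)=\lambda(w)h(w),
\]
and set \(\lambda(0)=K(0)=0\).

\begin{lemma}
Every probability vector \(w\) with all coordinates less than \(1/\beta\)
satisfies
\[
 \sum_jK(w_j)\leq0.                                         \tag{4.2}
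\]
\end{lemma}

\begin{proof}
We first remove coordinates larger than \(x_1\). The function \(\lambda\)
is positive and increasing, \(h'\) is decreasing, and \(h'(x_1)<0\). From
\(K'=\lambda'h+\lambda h'\) we get
\[
 K'\geq\lambda(x_1)h'(x_1)\ \text{ on }I,
 \qquad
 K'\leq\lambda(x_1)h'(x_1)\ \text{ on }(x_1,1/\beta).
\]
If one coordinate lies in \(I\) and another exceeds \(x_1\), move mass from
the second to the first until one of them equals \(x_1\). This does not
decrease the sum in (4.2), and it increases the number of coordinates equal
to \(x_1\). After finitely many moves, either no coordinate lies in \(I\),
in which case every term of (4.2) is nonpositive, or all coordinates are at
most \(x_1\). Assume the latter.

Next we replace \(K\) by a rational function. The integral formula for a
second divided difference gives \(h(v)=(v-x_0)(x_1-v)d(v)\), where
\[
 d(v)=-\int_0^1\!\int_0^{1-y}
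 \psi''\bigl(yx_0+zx_1+(1-y-z)v\bigr)\,dz\,dy.
\]
By Lemma 4.1, \(d\) is positive and decreasing. Put
\[
 c(v)=\frac{v(v-x_0)(x_1-v)}{1-\beta v}\qquad(0\leq v<1/\beta).
\]
Since \(c\leq0\) on \([0,x_0]\) and \(c\geq0\) on \([x_0,x_1]\), we have
\(K(v)\leq d(x_0)c(v)\) on \([0,x_1]\). It therefore suffices to prove
\[
 \sum_jc(w_j)\leq0                                          \tag{4.3}
\]
for all probability vectors of the given length with coordinates less than
\(1/\beta\).

The numerator of \(c\) is negative at \(1/\beta\). By polynomial division,
\(c(v)\) is a quadratic plus a negative multiple of \(1/(1-\beta v)\).
Hence \(c'''<0\), and \(c(v)\to-\infty\) as \(v\to1/\beta\). The sum in
(4.3) therefore has a maximizer. Suppose that the maximum is positive.
Then some positive coordinate lies in \(I\), and some other positive
coordinate does not.

At the maximizer, \(c'\) takes the same value at all positive coordinates.
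Since \(c'\) is strictly concave, these coordinates take exactly two
values \(r<x\), and \(c''>0\) on \([0,r]\). The value \(r\) occurs only
once, since moving two copies apart would increase the sum. If \(r>x_0\),
then strict convexity on \([0,r]\) and \(c(0)=c(x_0)=0\) give
\(c'(x)=c'(r)>0\). But \(c'<0\) on \([x_1,1/\beta)\), so both \(r\) and
\(x\) would lie in \(I\). Consequently \(r\leq x_0\) and \(x\in I\). If
\(x\) occurs \(m\) times, then \(mx<1<(m+1)x\), so \(m=q\).

Write \(x=x_0+\varepsilon\), where \(\varepsilon>0\). Then
\(r=x_0-q\varepsilon\) and \(x_1-x=r/q\), and
\[
 \begin{aligned}
 qc(x)+c(r)
 &=\frac{\varepsilon rx}{1-\beta x}
   -\frac{\varepsilon r(1-qr)}{1-\beta r}\\
 &=\frac{(q+1)\varepsilon^2r\,\bigl(\beta qx-(q-1)\bigr)}
        {(1-\beta x)(1-\beta r)}.
 \end{aligned}
\]
The second line uses \(1-qr-x=(q^2-1)\varepsilon\) and
\(1-(q+1)r=q(q+1)\varepsilon\). It is negative because \(qx<1\) and
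\(\beta<q-1\). This contradiction proves (4.3).
\end{proof}

The maximum of \(\phi_q\) on \([0,\infty)\) occurs at \(1/\beta\), and
\(\phi_q(1/\beta)<\phi(1/\beta)\) by (4.1). Therefore
\[
 \omega=\phi^{-1}\circ\phi_q
\]
is a continuous function from \([0,\infty)\) to \([0,1/\beta)\) that
vanishes only at zero.

\begin{lemma}
Every probability vector \(a\) satisfies \(\sum_j\omega(a_j)\leq1\). If
equality holds, then \(a\) is uniform on \(q\) or \(q+1\) coordinates.
\end{lemma}

\begin{proof}
Suppose \(\sum_j\omega(a_j)\geq1\). Choose \(\theta\in(0,1]\) such that
the numbers \(w_j=\omega(\theta a_j)\) sum to one. The function
\(g=\log\phi_q\) is strictly concave, and \(g'=1/\lambda>0\) on
\((0,1/\beta)\). For \(a_j>0\), equation (4.1) gives
\[
 h(w_j)=g(w_j)-\log\phi(w_j)=g(w_j)-g(\theta a_j)
 \geq\frac{w_j-\theta a_j}{\lambda(w_j)}.
\]
Thus \(w_j-\theta a_j\leq K(w_j)\) for every \(j\), with equality only if
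\(w_j=\theta a_j\). Summing and using Lemma 4.2, we find
\[
 0\leq1-\theta\leq\sum_jK(w_j)\leq0.
\]
Hence \(\theta=1\) and \(w=a\). In particular, \(\sum_j\omega(a_j)=1\),
and every positive \(a_j\) is a zero of \(h\). If \(1/q\) occurs \(m\)
times and \(1/(q+1)\) occurs \(m'\) times, then
\((q+1)m+qm'=q(q+1)\). So \(q\) divides \(m\), and \((m,m')\) is
\((q,0)\) or \((0,q+1)\).
\end{proof}

\subsection{The first chord}

For \(q=1\), we have \(\beta=\log2>q-1\), and the preceding argument does
not apply. Here \(\phi_1(x)=x2^{1-x}\), and at most one coordinate of a
probability vector lies in \(I=(1/2,1)\). We separate that coordinate from
the rest.

\begin{lemma}
Let \(\pi,a\) be probability vectors with \(\supp\pi\subseteq\supp a\). If
\(1/2<a_1<1\), then \(F(\pi,\phi_1(a))<0\).
\end{lemma}

\begin{proof}
Put \(x=a_1\) and \(\theta=\pi_1\). If \(\theta=1\), then \(G(\pi)=0\) and
\(F(\pi,\phi_1(a))=\log\phi_1(x)<0\), because \(\phi_1\) is strictly
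increasing on \([0,1]\). Otherwise write
\[
 \pi=(\theta,(1-\theta)\hat\pi),\qquad a=(x,(1-x)\hat a)
\]
with probability vectors \(\hat\pi,\hat a\). Sums over \(j\) below run over
\(\supp\hat\pi\). Put
\[
 b=(1-x)\log2<0.35,\qquad d_j=1-\hat\pi_j,\qquad
 D_m=\sum_j\hat\pi_jd_j^m.
\]

Let \(\hat S_u\) be the random sum associated with \(\hat\pi\), so that
\(S_u=\theta\xi_1+(1-\theta)\hat S_u\). If \(\xi_1=0\), then
\(\eta(S_u)=\hat S_u\eta(1-\theta)+(1-\theta)\eta(\hat S_u)\). If
\(\xi_1=1\), convexity gives \(\eta(S_u)\leq(1-\hat S_u)\eta(\theta)\).
Since \(\E\hat S_u=u\), it follows that
\[
 G(\pi)\leq\frac{\eta(\theta)+\eta(1-\theta)}2+(1-\theta)R_1,
 \qquad
 R_1=\int_0^1\frac{1-u}u\,\E\,\eta(\hat S_u)\,du.
\]
Also, \(\phi_1((1-x)v)=\phi_1(1-x)\,ve^{b(1-v)}\). Set
\[
 R_2=\sum_j\hat\pi_j
 \left(\log\frac{\hat a_j}{\hat\pi_j}+b(1-\hat a_j)\right).
\]
Omitting the first term when \(\theta=0\), we obtain
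\[
 \begin{aligned}
 F(\pi,\phi_1(a))
 &\leq\frac\theta2\log\frac{\phi_1(x)^2}\theta
  +\frac{1-\theta}2\log\frac{\phi_1(1-x)^2}{1-\theta}
  +(1-\theta)(R_1+R_2)\\
 &\leq\frac12\log\bigl(\phi_1(x)^2+\phi_1(1-x)^2\bigr)
  +(1-\theta)(R_1+R_2).
 \end{aligned}                                              \tag{4.4}
\]

We claim that \(R_1+R_2\leq0\). By (3.2) and Jensen's inequality,
\[
 R_1\leq\sum_j\hat\pi_j\int_0^1(1-u)\log\bigl(1-(1-u)d_j\bigr)\,du
 =-\sum_{m\geq1}\frac{D_m}{m(m+2)}.
\]
On the other hand, \(\log v\leq v-1\) gives
\[
 \sum_j\hat\pi_j\log\frac{\hat a_j(1-bd_j)}{\hat\pi_j}
 \leq\sum_j\hat a_j(1-b+b\hat\pi_j)-1
 \leq-b\sum_j\hat\pi_j(1-\hat a_j).
\]
Therefore
\(R_2\leq-\sum_j\hat\pi_j\log(1-bd_j)=\sum_{m\geq1}b^mD_m/m\). Since
\(b<0.35\), we have \(b-1/3<1/60\) and \(b^2<1/8\), and
\(b^m<1/(m+2)\) for all \(m\geq3\). Hence
\[
 R_1+R_2\leq\sum_{m\geq1}\frac{D_m}m\left(b^m-\frac1{m+2}\right)
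 \leq\frac{D_1}{60}-\frac{D_2}{16}.
\]
The number \(2D_2-D_1=1-3\sum_j\hat\pi_j^2+2\sum_j\hat\pi_j^3\) is the
probability that three independent samples from \(\hat\pi\) are distinct.
Thus \(D_2\geq D_1/2\), and the claim follows.

Finally, put \(v=2x-1\in(0,1)\). Since \(\beta=\log2\),
\[
 \phi_1(x)^2+\phi_1(1-x)^2
 =(1+v^2)\cosh\beta v-2v\sinh\beta v
 =1+\sum_{m\geq1}c_mv^{2m},
\]
where
\[
 c_m=\frac{\beta^{2m}}{(2m)!}
 +\frac{\beta^{2m-2}}{(2m-2)!}\left(1-\frac{2\beta}{2m-1}\right).
\]
We have \(c_m>0\) for \(m\geq2\), and evaluation at \(v=1\) gives
\(\sum_{m\geq1}c_m=0\). Hence
\(\sum_{m\geq1}c_mv^{2m}<v^2\sum_{m\geq1}c_m=0\), and the right side of
(4.4) is negative.
\end{proof}

\subsection{The sharp value}

\begin{proposition}
Let \(q\geq1\), and let \(\pi,a\) be probability vectors with
\(\supp\pi\subseteq\supp a\). Then
\[
 \boxed{F(\pi,\phi_q(a))\leq0.}                             \tag{4.5}
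\]
If equality holds, then \(\pi=a\) and \(a\) is uniform on \(q\) or \(q+1\)
coordinates.
\end{proposition}

\begin{proof}
Let \(q\geq2\). By Lemma 4.3, \(W=\sum_j\omega(a_j)\leq1\). The
probability vector \(w=\omega(a)/W\) has the same support as \(a\), and
\(\phi_q(a_j)=\phi(Ww_j)\leq\phi(w_j)\). Proposition 3.3 gives
\[
 F(\pi,\phi_q(a))\leq F(\pi,\phi(w))\leq0.
\]
The first inequality is strict unless \(W=1\). In that case \(a\) is
uniform on \(q\) or \(q+1\) coordinates, so \(w=a\), and equality in the
second inequality forces \(\pi=a\).

Let \(q=1\). If no coordinate of \(a\) lies in \(I\), then
\(\phi_1(a)\leq\phi(a)\) by (4.1), and Proposition 3.3 gives (4.5).
Equality forces \(\pi=a\) to be uniform on \(t\) coordinates with
\(h(1/t)=0\), so \(t\in\{1,2\}\). If some coordinate lies in \(I\), Lemma
4.4 gives strict inequality.
\end{proof}

\begin{proof}[Proof of (1.8), (1.3) and Corollary 1.5]
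We may take \(A\) row stochastic with positive permanent. Lemma 3.1 for
\(Y=\phi_q(A)\) and Proposition 4.5 give (1.8). Since \(\beta_q>0\), for
every \(q\geq1\) we have
\[
 \begin{aligned}
 \per A
 &=\sum_{\sigma\in S_n}
   \exp\Bigl(\alpha_qn+\beta_q\sum_ia_{i,\sigma(i)}\Bigr)
   \prod_i\phi_q(a_{i,\sigma(i)})\\
 &\leq e^{\alpha_qn+\beta_q\tau(A)}\per\phi_q(A)
 \leq e^{\alpha_qn+\beta_q\tau(A)}.
 \end{aligned}                                              \tag{4.6}
\]
For \(q\) and \(s\) as in (1.2), equation (1.6) gives
\[
 \alpha_qn+\beta_qk
 =(k-s)(\alpha_qq+\beta_q)+s\bigl(\alpha_q(q+1)+\beta_q\bigr)
 =\log C_{n,k}.                                             \tag{4.7}
\]
Together with \(\tau(A)\leq k\), this proves (1.3).

In Corollary 1.5, Lemma 2.1 gives
\(\tau(A)\leq\tau(B)+\delta\leq k+\delta\), so (1.10) follows from (4.6)
and (4.7). The last assertion of that corollary is (4.6) with \(q=1\).
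\end{proof}

\section{Equality cases}

\begin{proof}[Proof of the equality statements in Theorem 1.2]
Every entry of \(\phi(J_t)\) is \((t!)^{-1/t}\), so \(\per\phi(J_t)=1\).
By (1.6), the same holds for \(\phi_q\) when \(t\in\{q,q+1\}\). The listed
matrices therefore give equality.

Conversely, let \(A\) be row stochastic, let \(Y\) be \(\phi(A)\) or
\(\phi_q(A)\), and suppose \(\per Y=1\). The left side of (3.5) is zero and
each term on the right is nonpositive. Hence (3.5) is an equality and each
term vanishes. By Propositions 3.3 and 4.5, \(A\) equals the matrix of
marginals \((\pi_{ij})\), and its \(i\)-th row is uniform on a set \(N_i\).
In particular, \(A\) is doubly stochastic. When \(Y=\phi_q(A)\), we also
have \(|N_i|\in\{q,q+1\}\).

By Lemma 3.1, \(\nu_\prec=\mu\) on \(\supp\mu\) for every order. Fix two
rows \(i\ne l\), and compare orders that begin with \(i,l\) and with
\(l,i\) and agree afterwards. The first two denominators in (3.4) have
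product \(1-a_{l,\sigma(i)}\) in one order and \(1-a_{i,\sigma(l)}\) in the
other. All remaining factors agree. Therefore
\[
 a_{l,\sigma(i)}=a_{i,\sigma(l)}\qquad(\sigma\in\supp\mu).  \tag{5.1}
\]

Suppose \(j\in N_i\cap N_l\) and \(j'\in N_l\setminus\{j\}\). In an order
beginning with \(i,l\), the procedure described after (3.4) chooses \(j\)
and then \(j'\) with positive probability. As \(\nu_\prec\) has total mass
one on \(\supp\mu\), some \(\sigma\in\supp\mu\) has \(\sigma(i)=j\) and
\(\sigma(l)=j'\). By (5.1), \(a_{ij'}=a_{lj}>0\). Thus
\(N_l\subseteq N_i\), and by symmetry the two sets are equal.

Any two row supports are therefore equal or disjoint. Since the column sums
are one, the distinct supports cover all columns, and a support of size
\(t\) belongs to exactly \(t\) rows. Hence \(A=PJ_\rho Q\), where the parts
of \(\rho\) are the sizes of the distinct supports. The column-stochastic
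case follows by transposition.
\end{proof}

\begin{proof}[Proof of the equality statement in Theorem 1.1]
Suppose \(\tau(A)\leq k\) and \(\per A=C_{n,k}\), and let \(q,s\) be as in
(1.2). Equations (4.6) and (4.7) force \(\tau(A)=k\) and
\(\per\phi_q(A)=1\). By Theorem 1.2, \(A=PJ_\rho Q\) with all parts of
\(\rho\) equal to \(q\) or \(q+1\). The number of parts is \(\tau(A)=k\),
so \(k\) is an integer. The parts sum to \(qk+s\), so exactly \(s\) of them
equal \(q+1\), and \(\rho=\rho_{n,k}\). Conversely, for integral \(k\),
each matrix \(PJ_{\rho_{n,k}}Q\) has maximal diagonal sum \(k\) and
permanent \(C_{n,k}\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{anarirezaei}
N. Anari and A. Rezaei,
\newblock A tight analysis of Bethe approximation for permanent,
\newblock arXiv:1811.02933 (2018).

\bibitem{bregman}
L. M. Br\'egman,
\newblock Some properties of nonnegative matrices and their permanents,
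\newblock \emph{Soviet Math. Dokl.} \textbf{14} (1973), 945--949.

\bibitem{bristielcaputo}
A. Bristiel and P. Caputo,
\newblock Entropy inequalities for random walks and permutations,
\newblock \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{60}
(2024), 54--81.

\bibitem{erdelyi}
A. Erd\'elyi, W. Magnus, F. Oberhettinger and F. G. Tricomi,
\newblock \emph{Higher Transcendental Functions}, Vol.~I,
\newblock McGraw-Hill, New York, 1953.

\bibitem{fanhoffman}
K. Fan and A. J. Hoffman,
\newblock Lower bounds for the rank and location of the eigenvalues of a
matrix,
\newblock \emph{Nat. Bur. Standards Appl. Math. Ser.} \textbf{39} (1954),
117--130.

\bibitem{gurvitssam}
L. Gurvits and A. Samorodnitsky,
\newblock Bounds on the permanent and some applications,
\newblock arXiv:1408.0976 (2014).

\bibitem{lavi2018}
Y. Lavi,
\newblock The permanent and diagonal products on the set of nonnegative
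matrices with bounded rank,
\newblock arXiv:1808.00016 (2018).

\bibitem{lavi-per}
Y. Lavi,
\newblock The maximum permanent of a stochastic matrix of bounded rank,
\newblock arXiv:2609.27911 (2026).

\bibitem{lavi-packing}
Y. Lavi,
\newblock Vector packing and sharp bounds for matrices of bounded rank,
\newblock arXiv:2612.02539 (2026).

\bibitem{lww}
T. Lee, Z. Wei and R. de Wolf,
\newblock Some upper and lower bounds on PSD-rank,
\newblock arXiv:1407.4308 (2014).

\bibitem{lewis}
D. R. Lewis,
\newblock Finite dimensional subspaces of \(L_p\),
\newblock \emph{Studia Math.} \textbf{63} (1978), 207--212.

\bibitem{marcusree}
M. Marcus and R. Ree,
\newblock Diagonals of doubly stochastic matrices,
\newblock \emph{Quart. J. Math. Oxford Ser. (2)} \textbf{10} (1959),
296--302.

\bibitem{radhakrishnan}
J. Radhakrishnan,
\newblock An entropy proof of Bregman's theorem,
\newblock \emph{J. Combin. Theory Ser. A} \textbf{77} (1997), 161--164.

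\bibitem{samorodnitsky}
A. Samorodnitsky,
\newblock An upper bound for permanents of nonnegative matrices,
\newblock arXiv:math/0605147 (2006); \emph{J. Combin. Theory Ser. A}
\textbf{115} (2008), 279--292.

\bibitem{soules}
G. W. Soules,
\newblock New permanental upper bounds for nonnegative matrices,
\newblock \emph{Linear Multilinear Algebra} \textbf{51} (2003), 319--337.

\end{thebibliography}
\end{document}
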